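\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{General Assumption}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\GL}{\mathrm{GL}}

\title{On the Free Distance of Time-Invariant\\ Quantum Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The free distance of time-invariant $[[n,k]]$ convolutional stabilizer codes over $\F_q$ is studied for fixed $n,k,q$ and growing degree~$\nu$. For every choice of the parameters there are codes whose distance is linear in~$\nu$. For all but finitely many pairs $(n,k)$, among them all pairs with $n-k\geq10$, there are codes of distance at least
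\[
 (1-o(1))\,\nu\Big/\log_q\frac{q^2-1}{q^{1-k/n}-1}.
\]
This is the value of Costello's bound for classical time-varying codes, which are subject to no commutation relations. If $n-k\geq10$, a single random Clifford transformation, applied at every time step, attains it.

\section{Introduction}\label{S-Intro}

The basic existence theorem for convolutional codes is Costello's lower bound on the free distance~\cite{Co74}. Its proof draws a new random encoder at each time step, and so it produces time-varying codes. A time-invariant code contains far less randomness, and the symbols of a long codeword are no longer independent. Zigangirov~\cite{Zi86} showed that binary time-invariant codes nevertheless reach the bound if their branches are sufficiently long. Zigangirov and Chepyzhov~\cite{ZC91} did so for the rates $2/c$ with $c\geq4$.

For quantum block codes the corresponding theorem, the quantum Gilbert--Varshamov bound, is as old as the stabilizer formalism~\cite{CRSS97}. Quantum convolutional codes were developed soon afterwards~\cite{Ch99,OT03}, but their distance is much less understood. There are tables of codes of small degree~\cite{FGG07}, algebraic families in which the frame length or the field grows with the distance~\cite{AGKRS07,ZCL14}, and constructions from difference triangle sets~\cite{NM26}. Random brickwork Clifford circuits reach a distance proportional to their depth~\cite{KH26}, but their gates are chosen independently, so the codes are not shift-invariant. This leaves two questions for codes of fixed length and dimension over a fixed field. Can the distance grow linearly with the degree? If so, can it reach Costello's value? To our knowledge neither has been answered. The classical results do not apply, because each generator of a quantum code must commute with all shifts of all generators. The number of these quadratic conditions is proportional to the degree.

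In this paper we answer the first question affirmatively for all parameters, and the second one for all but finitely many pairs $(n,k)$. The set of possible exceptions is independent of the field, and it contains no pair with $n-k\geq10$. The combined statement is Corollary~\ref{C-main}.

The argument runs as follows. In Section~\ref{S-Prelim} we describe encoders in state space form, using the seed transformations of~\cite{PTO09}. In Section~\ref{S-Auto} we estimate, by means of character sums, how often a word satisfies prescribed commutation relations with its own shifts. In Section~\ref{S-Paths} we show that a random seed behaves like a time-varying encoder along a path until the states of the path become linearly dependent. This already gives linear distance. In Section~\ref{S-Costello} we follow the path beyond its first dependency and obtain Costello's value for $n-k\geq10$. Section~\ref{S-Few} treats $n-k\leq9$ and large~$n$ with a different ensemble. Two devices are taken from the classical theory, see~\cite{Co74} and \cite[Ch.~3]{JZ99}: words of low weight are counted by a generating function, and long words are excluded by considering their two ends separately.

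We close the introduction with the basic notions. Let $\F=\F_q$, and give $P=(\F^2)^n$ the symplectic form
\[
 \langle a,b\rangle=\sum_{j=1}^n\big(a_j^Xb_j^Z-a_j^Zb_j^X\big).
\]
The indices $j$ are called {\em sites}, and $\wt(a)$ is the number of sites with $(a_j^X,a_j^Z)\neq0$. Put $R=\F[x,x^{-1}]$ and $\bar f(x)=f(x^{-1})$. A {\em word\/} is an element $v=\sum_tv_tx^t$ of $R^{2n}$, where $v_t\in P$. Its weight is $\sum_t\wt(v_t)$. For words $v,y$ let
\[
 \{v,y\}=\sum_{t,t'}\langle v_t,y_{t'}\rangle x^{t-t'},
 \quad\text{so that}\quad \{fv,gy\}=f\bar g\,\{v,y\}\ \text{ for }f,g\in R.
\]
The equation $\{v,y\}=0$ expresses that the Pauli operators belonging to~$v$ commute with all shifts of those belonging to~$y$.

An {\em $[[n,k]]$ code\/} is a submodule $\cS\subseteq R^{2n}$ of rank $n-k$ such that $\cS\subseteq\cS^\perp$ with respect to $\{\cdot,\cdot\}$. Thus all codes are time-invariant. The {\em degree\/} of~$\cS$ is the least possible sum of the degrees of the words in a polynomial basis. We write $d(\cS)$ for the least weight of a nonzero word in~$\cS^\perp$. This is the pure distance. It is a lower bound for the free distance, which for $k\geq1$ is the least weight in $\cS^\perp\setminus\cS$.

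We identify $P^t$ with the polynomial words of degree less than~$t$. A map $\phi\in\GL_t(\F)$ acts on $P^t$ by acting on the coefficient vector of each of the $2n$ entries. A polynomial word is {\em primitive\/} if its entries have greatest common divisor~$1$. Every nonzero word can be written as $v=g\tilde v$ with $g\in R$ and $\tilde v$ primitive, and we put $\ell(v)=1+\deg\tilde v$. A polynomial word that is proportional to~$\tilde v$ over $\F(x)$ is a polynomial multiple of~$\tilde v$.

\section{Preliminaries}\label{S-Prelim}

The following data will be used throughout.

\begin{ass}\label{A-data}
Fix $q$ and $0\leq k<n$. Put $r=n-k$ and
\[
 z=\frac{q^{r/n}-1}{q^2-1},\qquad \gamma=-\log_qz,\qquad
 \sigma(a)=r-n\log_q\big(1+(q^2-1)z^a\big)\quad(a\geq1).
\]
The parameter $\nu$ tends to infinity. We write $A\lesssim B$ if $A$ is at most~$B$ times a polynomial in~$\nu$ that depends only on $q$ and~$n$. An event is {\em negligible\/} if its probability is at most $q^{-c\nu}$ for some $c>0$ and all large~$\nu$.
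\end{ass}

Costello's argument gives the distance $(1-o(1))\nu/\gamma$ for time-varying codes over the alphabet~$\F^2$ with $q^\nu$ states and the rate $(n+k)/2n$ of~$\cS^\perp$. This is the value we aim for.

Note that $0<z\leq1/(q+1)$ and $\sigma(1)=0$. We have $\sum_{y\in P^t}z^{a\,\wt(y)}=q^{(r-\sigma(a))t}$, and therefore
\begin{equation}\label{e-count}
 \#\{y\in P^t\mid\wt(y)\leq\omega\}\leq q^{a\gamma\omega+(r-\sigma(a))t}.
\end{equation}

\begin{lemma}\label{L-sigma}
(a) One has $\sigma(2)\geq0.58\,r$ and $\sigma(13/8)\geq0.4\,r$.

(b) If $r/n\leq\eta$, then $r-\sigma(1+\eta)\leq r\,(r/n)^\eta$.
\end{lemma}

\begin{proof}
(a) Let $(a,b)$ be $(2,\,0.42)$ or $(13/8,\,0.6)$. It suffices to show that $1+(q^2-1)\zeta^a\leq(1+(q^2-1)\zeta)^b$ for $0\leq\zeta\leq1/(q+1)$. The left side is convex, the right side is concave, and they agree at~$0$. So only the other endpoint matters, where the claim is
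\[
 1+(q-1)(q+1)^{1-a}\leq q^b .
\]
For $q=2,3,4,5$ this is checked directly. For $q\geq7$ it follows from $2\leq q^{0.42}$ and $1+q^{3/8}\leq q^{0.6}$.

(b) Put $\theta=r/n$. Then $z\leq\theta/q$ and $(q^2-1)z=q^\theta-1\leq\theta q^\theta\ln q$. Hence $r-\sigma(1+\eta)\leq n\theta q^\theta z^\eta\leq r\theta^\eta$.
\end{proof}

The next lemma will compensate for the choice of a common factor of the entries of a word.

\begin{lemma}\label{L-erase}
Let $g\in\F[x]$ have degree $\rho<N$, and let $g(0)\neq0$.

(a) Let $I\subseteq[0,N)$ consist of $\rho$ consecutive integers. The map sending a polynomial $f$ of degree less than $N-\rho$ to the coefficients of $gf$ on $[0,N)\setminus I$ belongs to $\GL_{N-\rho}(\F)$.

(b) For each $y\in P^N$ some such~$I$ carries at least the fraction $\rho/(2N)$ of the weight of~$y$.
\end{lemma}

\begin{proof}
The highest and lowest exponents of a nonzero multiple of~$g$ differ by at least~$\rho$, so such a multiple is not supported in~$I$. This gives~(a). Part~(b) is trivial for $\rho=0$. Otherwise $[0,N)$ is covered by $\lceil N/\rho\rceil\leq2N/\rho$ of the sets~$I$.
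\end{proof}

We now turn to encoders. Let $M=\F^{2\mu}$ be the symplectic space of $\mu$ memory qudits. Up to the end of Section~\ref{S-Costello} we put $\nu=2\mu$. Let $L_0\subseteq P$ be spanned by the $Z$-coordinates of the first $r$ sites, which hold the ancillas. Its orthogonal space $L$ is the sum of $L_0$ and the remaining $k$ sites, and $\dim L=n+k$.

\begin{definition}\label{D-seed}
A {\em seed\/} is a symplectic automorphism $U$ of $M\oplus P$. An {\em edge\/} is a tuple $(s,u,s',v)\in M\times L\times M\times P$, consisting of initial state, input, terminal state and output. It is an edge {\em of $U$} if $(s,u)U=(s',v)$. A {\em path of $U$} is a series $e=\sum_{t\in\mathbb Z}e_tx^t$ of edges $e_t=(s_t,u_t,s_{t+1},v_t)$ of~$U$. It {\em starts\/} at its first nonzero edge and {\em ends\/} at its last one, if these exist. It is {\em finite\/} if only finitely many edges are nonzero. Let $\cS(U)$ be the set of outputs $\sum v_tx^t$ of the finite paths of~$U$ with all inputs in~$L_0$.
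\end{definition}

Thus $\cS(U)$ is the stabilizer obtained by applying the same Clifford transformation to the memory and to one frame after another, see~\cite{PTO09}. The paths of~$U$ form an $R$-module. We do not assume that the encoder is noncatastrophic. Part~(c) below makes this unnecessary.

\begin{proposition}\label{P-seed}
(a) Two finite paths of $U$ with inputs $u,u'$ and outputs $v,v'$ satisfy $\{u,u'\}=\{v,v'\}$. A nonzero finite path has a nonzero output.

(b) $\cS(U)$ is an $[[n,k]]$ code of degree at most~$\nu$.

(c) Each word in $\cS(U)^\perp$ is the output of a path of~$U$ that vanishes for $t\ll0$, and also of one that vanishes for $t\gg0$.
\end{proposition}

\begin{proof}
For the moment allow inputs in all of~$P$. Since $U$ is symplectic, two paths satisfy
\[
 \langle s_t,s'_{t'}\rangle+\langle u_t,u'_{t'}\rangle
 =\langle s_{t+1},s'_{t'+1}\rangle+\langle v_t,v'_{t'}\rangle .
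\]
For finite paths, summation with $t-t'$ fixed gives $\{u,u'\}=\{v,v'\}$. In terms of the blocks $A,B,C,D$ of~$U$, the path equations are $x^{-1}s=sA+uB$ and $v=sC+uD$. Over $K=\F(x)$ they have, for each~$u$, the unique solution
\[
 s=uB(x^{-1}I-A)^{-1},\qquad v=uT,\quad\text{where }T=D+B(x^{-1}I-A)^{-1}C .
\]
Clearing denominators turns any solution into a finite path. Hence $T$ preserves the nondegenerate form $\{\cdot,\cdot\}$ on $K^{2n}$, and so it is invertible. This proves~(a).

The $K$-span of $\cS(U)$ is $(KL_0)T$. It is isotropic of dimension~$r$, and its orthogonal space is $(KL)T$. The inputs in $L_0^t$ that lead from $s_0=0$ to $s_t=0$ form a space of dimension at least $rt-\nu$. Thus $\dim(\cS(U)\cap P^t)\geq rt-\nu$. If a row-reduced basis~\cite{Fo75} of $\cS(U)\cap\F[x]^{2n}$ has degrees $\nu_1,\ldots,\nu_r$, this dimension equals $rt-\sum\nu_i$ for large~$t$. This proves~(b).

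Finally, a word in $\cS(U)^\perp$ equals $uT$ for some $u\in KL$. Expanding $u$ and~$s$ as Laurent series in~$x$, or in~$x^{-1}$, yields~(c).
\end{proof}

\section{The Autocorrelation of a Word}\label{S-Auto}

By Proposition~\ref{P-seed}(a), the input and the output of a finite path commute with their own shifts in the same way. In this section we measure how restrictive this is.

Fix a nontrivial additive character $\psi$ of~$\F$. Let $\beta$ be a bilinear form on a finite-dimensional space, and let $f,g$ be linear forms. For uniformly distributed $a,b$, orthogonality of characters gives
\begin{equation}\label{e-char}
 \big|\E\,\psi\big(\beta(a,b)+f(a)+g(b)\big)\big|=
 \begin{cases}
  q^{-\rk\beta},&\text{if }f=\beta(\cdot,b_0),\ g=\beta(a_0,\cdot)\text{ for some }a_0,b_0,\\
  0,&\text{else.}
 \end{cases}
\end{equation}
For $f=g=0$ the mean itself equals $q^{-\rk\beta}$.

For $y\in P^t$ let $\kappa(y)\in\F^{t-1}$ be the vector of the coefficients of $x,\ldots,x^{t-1}$ in $\{y,y\}$. It vanishes if and only if $\{y,y\}=0$. For $\lambda\in\F^{t-1}$ define an alternating form on $\F^t$ by
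\[
 \beta_\lambda(a,b)=\sum_{i=1}^{t-1}\lambda_i\sum_h(a_{h+i}b_h-b_{h+i}a_h).
\]
Then $\lambda\cdot\kappa(y)$ is the sum, over all sites, of $\beta_\lambda$ evaluated at the two entries of~$y$ at that site.

\begin{lemma}\label{L-Theta}
The sum $\Theta_t:=\sum_{\lambda}q^{-\rk\beta_\lambda}$ is at most $2q^2t$.
\end{lemma}

\begin{proof}
By~\eqref{e-char}, $q^{t+1}\Theta_t$ is the number of pairs of polynomials $a,b$ of degree less than~$t$ with $a\bar b=\bar ab$. Write a nonzero such pair as $g\cdot(a_0,b_0)$, where $a_0,b_0$ are coprime and have maximal degree~$h$. The pair $x^h(\bar a_0,\bar b_0)$ is polynomial, has degree at most~$h$, and is proportional to $(a_0,b_0)$. Hence it equals $c\,(a_0,b_0)$ for some $c\in\F^*$. Given~$c$, each of $a_0,b_0$ is determined by $\lfloor h/2\rfloor+1$ coefficients. There are at most $q^{t-h}$ choices for~$g$. So the number of pairs is at most $1+tq^{t+3}$.
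\end{proof}

If $k\geq1$, the logical inputs make $\kappa$ nearly equidistributed. If $k=0$ there are no logical inputs, and we have to use the outputs instead.

\begin{proposition}\label{P-auto}
(a) Let $k\geq1$ and $c\in\F^{t-1}$. The fraction of words $u\in L^t$ with $\kappa(u)=c$ is at most $\Theta_tq^{1-t}$.

(b) Let $k=0$, $n\geq4$ and $\phi\in\GL_t(\F)$. Then
\[
 \sum_{y\in P^t,\ \kappa(y)=0}z^{\wt(\phi y)}\leq\Theta_t\,q^{nt+1-t}.
\]
\end{proposition}

\begin{proof}
(a) Fix $u$ at all sites but the last one, where its two entries are uniformly distributed. Now apply Fourier inversion on $\F^{t-1}$ and~\eqref{e-char}.

(b) Here $z=1/(q+1)$. The function $z^{\wt}/q$ is a probability distribution on~$\F^2$. It is obtained by taking a uniform element with probability $\alpha=q/(q+1)$, and zero otherwise. Let $S$ be a random set of indices that contains each index independently with probability~$\alpha$. For an alternating matrix~$\beta$ let $\beta|_S$ be its principal submatrix on~$S$, and put $F(\beta)=\E\,q^{-\rk\beta|_S}$. Let $\beta'_\lambda$ be the matrix of $\beta_\lambda$ in the coordinates given by~$\phi$. By Fourier inversion and~\eqref{e-char}, our sum equals
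\[
 q^{nt+1-t}\sum_\lambda F(\beta'_\lambda)^n .
\]

We claim that $F(\beta)\leq(2/(q+1))^{\rk\beta/2}$, and argue by induction on the size of~$\beta$. We may assume that $\beta_{ij}\neq0$ for some $i\neq j$. Given $i\notin S$, the mean is the value of~$F$ at the matrix with index~$i$ deleted. Given $i\in S$ and $j\notin S$, it is at most the value of~$F$ at the matrix with index~$j$ deleted, since forcing $i\in S$ cannot lower the rank. Both matrices have rank at least $\rk\beta-2$. Given $i,j\in S$, the mean is $q^{-2}$ times the value of~$F$ at the Schur complement of the block $\{i,j\}$. That matrix is alternating of rank $\rk\beta-2$. The claim follows because $1-\alpha^2+\alpha^2q^{-2}=2/(q+1)$.

For $n\geq4$ we have $(2/(q+1))^{n/2}\leq1/q$. Hence $F(\beta'_\lambda)^n\leq q^{-\rk\beta_\lambda}$, which proves~(b).
\end{proof}

\section{The Paths of a Random Seed}\label{S-Paths}

From now on $U$ is uniformly distributed among all seeds. We regard edges as vectors in $(M\oplus P)\oplus(M\oplus P)$, equipped with the difference of the symplectic forms of the two summands.

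\begin{lemma}\label{L-edges}
The probability that $h$ given linearly independent edges are all edges of~$U$ is zero unless they are pairwise orthogonal. In any case it is at most $4\prod_{i=0}^{h-1}q^{\,i-\nu-2n}$.
\end{lemma}

\begin{proof}
Put $\Delta=\nu+2n$. The graph of $U$ is a Lagrangian subspace of a symplectic space of dimension~$2\Delta$. An isotropic subspace of dimension~$h$ lies in exactly $\prod_{i=1}^{\Delta-h}(q^i+1)$ Lagrangians, and the number of seeds is $q^{\Delta(\Delta+1)/2}\prod_{i=1}^{\Delta/2}(1-q^{-2i})$, see~\cite[Ch.~8]{Ta92}. The quotient is at most $q^{-h\Delta+h(h-1)/2}\prod_{i\geq1}(1-q^{-i})^{-1}$, and the last product is less than~$4$.
\end{proof}

We will apply this to three kinds of configurations.

\begin{definition}\label{D-loop}
A {\em segment\/} of length $t\geq1$ is a sequence of edges $e_i=(s_i,u_i,s_{i+1},v_i)$, $0\leq i<t$, with $s_0=0$ and $e_0\neq0$. It is {\em open\/} if $s_1,\ldots,s_t$ are linearly independent. It is a {\em loop\/} if $s_1,\ldots,s_{t-1}$ are linearly independent and $s_t=0$.

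Let $\pi$ be a loop with first edge $\pi_0$, and let $W$ be the span of its states. A segment $e'$ of length~$j$ with states $s'_i$ is a {\em return\/} to~$\pi$ if $e'_0\notin\F\pi_0$, the states $s'_1,\ldots,s'_{j-1}$ are linearly independent modulo~$W$, and $s'_j\in W+\spn(s'_1,\ldots,s'_{j-1})$.
\end{definition}

Loops and returns have length at most $\nu+1$. A loop of~$U$, extended by zero edges, is a finite path of~$U$.

\begin{lemma}\label{L-config}
(a) The expected number of open segments of $U$ of length~$t$ with a given output is at most $4q^{-rt}$.

(b) The expected number of loops of $U$ of length~$\tau$ with given output $y$ is at most $4q^{-\nu-r\tau+\tau-1}p(y)$. Here $p(y)$ is the fraction of words $u\in L^\tau$ with $\kappa(u)=\kappa(y)$.

(c) Consider the pairs formed by a loop of $U$ of length~$\tau$ and a return to it of length~$j$ that consists of edges of~$U$. The expected number of such pairs with given outputs is at most $4q^{-2\nu+(3-r)(\tau+j)}$.
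\end{lemma}

\begin{proof}
In each configuration the edges other than the first edges of the segments have linearly independent initial states. The first edges have initial state zero and are themselves linearly independent. So all edges are linearly independent, and Lemma~\ref{L-edges} applies.

We choose the edges in order. An edge with $h$ predecessors contributes the factor $q^{h-\nu-2n}$, and there are $q^{n+k}$ choices for its input. Its total contribution is therefore
\[
 q^{h-\nu-r}\cdot(\text{number of choices for its terminal state}).
\]
Orthogonality to the earlier edges prescribes the symplectic products of the new terminal state with all earlier terminal states.

(a) The earlier terminal states are $h$ independent vectors. This leaves at most $q^{\nu-h}$ choices, so each edge contributes at most $q^{-r}$.

(b) The first $\tau-1$ edges are counted as in~(a). The last one has terminal state zero and contributes $q^{\tau-1-\nu-r}$. By Proposition~\ref{P-seed}(a), only the fraction $p(y)$ of the input words can occur.

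(c) The loop is counted as in~(b), with $p(y)\leq1$. For an edge of the return, the $h$ earlier terminal states span a space of dimension $h-1$. So each of its first $j-1$ edges contributes at most $q^{1-r}$. The last edge has $h=\tau+j-1$, and its terminal state lies in that span. It contributes at most $q^{2h-1-\nu-r}$. Multiplying these factors gives the assertion.
\end{proof}

Time invariance turns the first dependency among the states of a path into a loop.

\begin{lemma}\label{L-first}
Let $e$ be a path of $U$ starting at time~$0$, and let $\tau\geq1$ be minimal with $s_\tau\in\spn(s_1,\ldots,s_{\tau-1})$. Then there are a loop $\pi$ of~$U$ of length~$\tau$ and a polynomial $w$ with $w(0)=1$ such that $e\equiv w\pi\bmod x^\tau$.
\end{lemma}

\begin{proof}
Choose $c=\sum_{i<\tau}c_ix^i$ with $c_0=1$ and $\sum_ic_is_{\tau-i}=0$. The path $ce$ has first edge~$e_0$, and its state at time~$\tau$ is zero. Its states at the times $1,\ldots,\tau-1$ arise from $s_1,\ldots,s_{\tau-1}$ by a unitriangular transformation. Let $\pi$ consist of its first $\tau$ edges, and let $w$ be the inverse of~$c$ modulo~$x^\tau$.
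\end{proof}

\begin{proposition}\label{P-ends}
The probability that some path of $U$ starting at time~$0$ has output weight at most~$\omega$ on $[0,t)$ is at most
\[
 4q^{2\gamma\omega}\Big(q^{-\sigma(2)t}+\sum_{\tau=1}^tq^{-\nu+(2-\sigma(2))\tau}\Big).
\]
The same bound holds for paths ending at time $t-1$.
\end{proposition}

\begin{proof}
Let $\tau$ be as in Lemma~\ref{L-first}. If $\tau>t$, the first $t$ edges form an open segment. Lemma~\ref{L-config}(a) and~\eqref{e-count} with $a=2$ then give the first term.

If $\tau\leq t$, the output $y$ of the loop satisfies $\wt(wy\bmod x^\tau)\leq\omega$. There are $q^{\tau-1}$ choices for $w$ modulo~$x^\tau$, and for each of them $y\mapsto wy\bmod x^\tau$ is a bijection of~$P^\tau$. Lemma~\ref{L-config}(b), with $p(y)\leq1$, and~\eqref{e-count} give the remaining terms.

Interchanging initial and terminal states affects only signs in the orthogonality relations used in Lemma~\ref{L-config}. So the same proof applies with time reversed.
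\end{proof}

This suffices for linear growth of the distance, without any restriction on the parameters.

\begin{theorem}\label{T-linear}
For all $q$ and $0\leq k<n$, the event $d(\cS(U))\leq\nu/(7\gamma)$ is negligible.
\end{theorem}

\begin{proof}
By Proposition~\ref{P-seed}(c), a nonzero word in $\cS(U)^\perp$ is, after a shift, the output of a path starting at time~$0$. Apply Proposition~\ref{P-ends} with $t=\nu/2$ and $\omega=\nu/(7\gamma)$. Since $\sigma(2)\geq0.58$, the probability is $\lesssim q^{2\nu/7-0.29\nu}$, and $2/7<0.29$.
\end{proof}

\section{A Costello Bound for Quantum Convolutional Codes}\label{S-Costello}

Compared with the time-varying case, Proposition~\ref{P-ends} loses two factors~$q^\tau$. One comes from the commutation relations, and the other from the choice of~$w$. The results of Section~\ref{S-Auto} remove the first of them.

\begin{lemma}\label{L-parallel}
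Let $r\geq4$. For a primitive word $\tilde v$, let $p^*(\tilde v)$ be the probability that $U$ has a loop whose output is a multiple of~$\tilde v$. Then for all $\ell\leq\nu+1$ and $\phi\in\GL_\ell(\F)$
\[
 \sum_{\tilde v\text{ primitive},\ \deg\tilde v=\ell-1}p^*(\tilde v)\,z^{\wt(\phi\tilde v)}\lesssim q^{-\nu}.
\]
\end{lemma}

\begin{proof}
Such a loop has a length $\tau$ with $\ell\leq\tau\leq\nu+1$. Its output is $f\tilde v$ for one of at most $q^{\tau-\ell+1}$ nonzero polynomials~$f$.

Let $k\geq1$. Lemma~\ref{L-config}(b), Proposition~\ref{P-auto}(a) and Lemma~\ref{L-Theta} give
\[
 p^*(\tilde v)\lesssim\sum_{\tau=\ell}^{\nu+1}q^{\tau-\ell}q^{-\nu-r\tau}\lesssim q^{-\nu-r\ell}.
\]
Since $\sum_{y\in P^\ell}z^{\wt(y)}=q^{r\ell}$, the result follows.

Let $k=0$. Then $L=L_0$ is isotropic, so $\kappa$ vanishes on all inputs. As $\{f\tilde v,f\tilde v\}=f\bar f\{\tilde v,\tilde v\}$, we have $p^*(\tilde v)=0$ unless $\kappa(\tilde v)=0$. In that case Lemma~\ref{L-config}(b) gives $p^*(\tilde v)\lesssim q^{-\nu-n\ell+\ell}$. Now apply Proposition~\ref{P-auto}(b).
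\end{proof}

We can now prove the main result for seeds. If a word of low weight is proportional to the output of its first loop, we combine the last lemma with Lemma~\ref{L-erase}. If it is not, its path contains a second dependency, which costs another factor~$q^{-\nu}$.

\begin{theorem}\label{T-seed}
Let $n-k\geq10$ and $0<\varepsilon<1$. Then the event $d(\cS(U))\leq(1-\varepsilon)\nu/\gamma$ is negligible.
\end{theorem}

\begin{proof}
Put $d=(1-\varepsilon)\nu/\gamma$, and suppose that $v\in\cS(U)^\perp$ is nonzero of weight at most~$d$. After a shift, $v$ is the output of a path $e$ of~$U$ starting at time~$0$. In particular, $v$ is a polynomial word. Let $N=1+\deg v$.

1) We first bound $N$. Apply Proposition~\ref{P-ends} with $\omega=d/2$ and $t=t_0:=\lceil\nu/5.8\rceil$. Since $\sigma(2)\geq5.8$, both events considered there have probability $\lesssim q^{-\varepsilon\nu}$. Assume that neither occurs. By Proposition~\ref{P-seed}(c), $v$ is also the output of a path ending at some time $N'-1\geq N-1$. Hence $v$ has weight greater than $d/2$ on each of $[0,t_0)$ and $[N'-t_0,N')$. These intervals must intersect, so for large~$\nu$
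\begin{equation}\label{e-short}
 N<2t_0\leq3\nu/8 .
\end{equation}
Let $\pi$ be the loop attached to $e$ by Lemma~\ref{L-first}. Let $\tau$ be its length and $y\neq0$ its output.

2) Suppose that $v$ and $y$ are proportional over $\F(x)$. Write $v=x^\delta g\tilde v$, where $\tilde v$ is primitive of degree $\ell-1$ and $g$ is a polynomial of degree~$\rho$ with $g(0)\neq0$. Then $y$ is a multiple of~$\tilde v$, and $\ell+\rho\leq\nu/2$ by~\eqref{e-short}. Apply Lemma~\ref{L-erase} to $g\tilde v\in P^{\ell+\rho}$. It provides an interval~$I$ and a map $\phi\in\GL_\ell(\F)$, determined by $\ell$, $g$ and~$I$, such that
\[
 \wt(\phi\tilde v)\leq d\,(1-\rho/\nu).
\]
For fixed $\ell,g,I$, Lemma~\ref{L-parallel} shows that such a $\tilde v$ exists with probability $\lesssim q^{-\nu+(1-\varepsilon)(\nu-\rho)}$. There are at most $q^{\rho+1}$ choices for~$g$, and polynomially many for $\ell,\rho,I$. The probability of this case is therefore
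\[
 \lesssim\max_{\rho\leq\nu/2}q^{-\varepsilon(\nu-\rho)}\leq q^{-\varepsilon\nu/2}.
\]

3) Suppose that $v$ and $y$ are not proportional. If $e\equiv w\pi\bmod x^t$ for a polynomial~$w$, then $x^t$ divides all $2\times2$ minors of the matrix with rows $v$ and~$y$. One of these is a nonzero polynomial of degree less than $N+\tau$. Hence there is a largest such~$t$, say~$t_1$, and
\[
 \tau\leq t_1\leq3\nu/8+\tau .
\]
Take a corresponding $w$ of degree less than~$t_1$. It satisfies $w(0)=1$, since $e_0=\pi_0$. Write $e-w\pi=x^{t_1}e'$. Then $e'$ is a path of~$U$ that vanishes at negative times. Moreover $e'_0\notin\F\pi_0$, for otherwise adding a multiple of $x^{t_1}$ to~$w$ would increase~$t_1$. Consequently the first $j$ edges of~$e'$ form a return to~$\pi$ for some $j\leq\nu+1$. Let $y'\in P^j$ be their output.

On $[0,\tau)$ the word $v$ agrees with $wy$, and on $[t_1,t_1+j)$ it agrees with $wy+x^{t_1}y'$. For fixed $\tau,j,t_1,w$, the map from $(y,y')$ to these $\tau+j$ coefficients of~$v$ is a bijection of $P^{\tau+j}$. We apply~\eqref{e-count} with $a=13/8$, for which $\sigma(a)\geq4$. It shows that at most $q^{a(1-\varepsilon)\nu+(r-4)(\tau+j)}$ pairs $(y,y')$ can occur. There are at most $q^{t_1}$ choices for~$w$. By Lemma~\ref{L-config}(c), the probability for given $\tau,j,t_1$ is at most
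\[
 q^{3\nu/8+\tau}\cdot q^{a(1-\varepsilon)\nu+(r-4)(\tau+j)}\cdot4q^{-2\nu+(3-r)(\tau+j)}
 =4q^{-a\varepsilon\nu-j}.
\]
As there are only polynomially many triples $(\tau,j,t_1)$, this case is negligible as well.
\end{proof}

\begin{exa}
Let $q=2$. For $[[15,5]]$ codes one has $\gamma=2.352\ldots$, so almost all seeds with $\mu$ memory qubits give distance at least $0.85\mu$ when $\mu$ is large. For $[[20,10]]$ codes the corresponding value is $0.70\mu$. For $k=0$ and $n\geq10$ one obtains translation-invariant stabilizer states of distance at least $(2-o(1))\mu/\log_23$.
\end{exa}

\section{Codes with Few Generators}\label{S-Few}

For small $r$ the relevant words are too long for the estimates of the previous section. If $n$ is large, however, the commutation relations affect a random generator matrix so little that we can work with it directly.

In this section let $r\leq9$, $n\geq500$ and $\nu=rm$. Consider the $r\times2n$ matrices $H$ with rows $h_1,\ldots,h_r\in P^m$. We call $H$ {\em isotropic\/} if $\{h_i,h_{i'}\}=0$ for all $i,i'$. We choose $H$ uniformly among the isotropic matrices, and write $\cS(H)$ for the module generated by its rows. A set $J$ of sites is {\em small\/} if $|J|\leq n/4+3$.

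\begin{lemma}\label{L-linear}
Let $\Phi$ be an $\F$-linear map from $(P^m)^r$ to a finite-dimensional space~$W$. Let $\Phi_J$ be its restriction to the matrices supported on a small set~$J$. Then $\Pr(\Phi(H)=c)\leq2^{81}q^{-\rk\Phi_J}$ for all $c\in W$.
\end{lemma}

\begin{proof}
Let $X_j,Z_j$ be the two columns of $H$ at site~$j$. Isotropy means $\sum_jb(X_j,Z_j)=0$, where $b$ is the $\F$-bilinear map $b(X,Z)=X\bar Z^{\sf T}-Z\bar X^{\sf T}$. Let $Y$ be the span of the values of~$b$. For $\Lambda\in Y^*$ let $\rk\Lambda$ denote the rank of the bilinear form $\Lambda\circ b$.

For the moment let $H$ be uniform among all matrices. By~\eqref{e-char} it is isotropic with probability $|Y|^{-1}\sum_\Lambda q^{-n\rk\Lambda}\geq|Y|^{-1}$. The probability that it is isotropic and satisfies $\Phi(H)=c$ is at most
\[
 \frac1{|Y||W|}\sum_{\Lambda\in Y^*}\sum_{\xi\in W^*}
 \Big|\E\,\psi\Big(\sum_j\Lambda b(X_j,Z_j)+\xi\Phi(H)\Big)\Big| .
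\]
The mean factors over the sites. By~\eqref{e-char} its modulus is $0$ or $q^{-n\rk\Lambda}$. The second value requires $\xi\circ\Phi_J$ to lie in a space of dimension $2|J|\rk\Lambda$ determined by~$\Lambda$. This holds for at most $|W|\,q^{2|J|\rk\Lambda-\rk\Phi_J}$ forms~$\xi$. Since $n-2|J|\geq3r^2$, the conditional probability is at most
\[
 q^{-\rk\Phi_J}\sum_\Lambda q^{-3r^2\rk\Lambda}.
\]

The matrix of $\Lambda\circ b$ determines $\Lambda$. It consists of $r^2$ Toeplitz blocks of size $m\times m$, each of rank at most $\rk\Lambda$. By Daykin's enumeration~\cite{Da60}, at most $q^{2\rho}$ Toeplitz matrices of size $m\times m$ have rank~$\rho$. Hence the last sum is at most $\big(\sum_{\rho\geq0}q^{2\rho-3\rho}\big)^{r^2}\leq2^{81}$.
\end{proof}

For a word $v$ let $V_m(v)$ be the $\F$-space of all combinations of the entries of~$v$ whose coefficients are polynomials of degree less than~$m$. Write $v_J$ for the restriction of~$v$ to the sites in~$J$. The map $H\mapsto(x^{m-1}\{v,h_i\})_i$, restricted to~$J$, has image $V_m(v_J)^r$. So for every small~$J$
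\begin{equation}\label{e-member}
 \Pr\big(v\in\cS(H)^\perp\big)\lesssim q^{-r\dim V_m(v_J)}.
\end{equation}

\begin{lemma}\label{L-dim}
For $v\neq0$ one has $\dim V_m(v)\geq m+\min\{m,\,\ell(v)-1\}$.
\end{lemma}

\begin{proof}
We may assume that $v$ is primitive. Put $V_i=V_i(v)$ and $\ell=\ell(v)$. From $V_{i+1}=V_i+xV_i$ and $xV_{i-1}\subseteq V_i\cap xV_i$ we see that the increments of $\dim V_i$ are nonincreasing. For large~$i$, the space $V_i$ consists of all polynomials of degree less than $i+\ell-1$. Indeed, one can divide by an entry of degree $\ell-1$ and apply B\'ezout's identity to the remainder. Thus the increments are eventually~$1$. If $\dim V_m-\dim V_{m-1}=1$, it follows that $\dim V_m=m+\ell-1$. Otherwise the first $m$ increments are all at least~$2$.
\end{proof}

\begin{theorem}\label{T-few}
There is an absolute constant $n_0$ with the following property. Let $n\geq n_0$, $r\leq9$ and $0<\varepsilon\leq1/2$. Then, outside a negligible event, $\cS(H)$ is an $[[n,k]]$ code of degree at most~$\nu$ with $d(\cS(H))>(1-\varepsilon)\nu/\gamma$.
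\end{theorem}

\begin{proof}
A uniform $r\times r$ matrix of polynomials of degree less than~$m$ is singular with probability at most $rq^{-m}$. Apply Lemma~\ref{L-linear} to the projection onto the columns $X_1,\ldots,X_r$. It shows that $H$ has rank~$r$ outside a negligible event. The bound on the degree is then clear.

Put $\eta=1/1000$ and $d=(1-\varepsilon)\nu/\gamma$. Choose $n_0\geq500$ with $2(9/n_0)^\eta\leq\eta$. By~\eqref{e-count} and Lemma~\ref{L-sigma}(b), for $t\leq2m$ we have
\begin{equation}\label{e-sparse}
 \#\{y\in P^t\mid\wt(y)\leq d\}\leq q^{(1+2\eta)\nu},\qquad
 \#\{y\in P^t\mid\wt(y)\leq d/2\}\leq q^{(1/2+2\eta)\nu}.
\end{equation}
Suppose that $v\in\cS(H)^\perp$ is nonzero of weight at most~$d$. After a shift, $v$ is a polynomial word of degree $N-1$ with $v_0\neq0$. Put $\ell=\ell(v)$. We distinguish four cases. In the first and third we use that the distribution of~$H$ is invariant under time reversal.

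1) Let $N\geq2m$. By symmetry we may assume that the first $m$ coefficients of~$v$ have weight at most $d/2$. They determine the linear map $H\mapsto(x^{m-1}\{v,h_i\}\bmod x^m)_i$. Its restriction to a site at which $v_0$ is nonzero has rank $rm=\nu$. By Lemma~\ref{L-linear} and~\eqref{e-sparse}, this case has probability $\lesssim q^{(2\eta-1/2)\nu}$.

2) Let $N<2m$ and $\ell\geq m/64$. Fix a nonzero entry of~$v$. Split the sites into five sets of size at most $n/5+1$, and adjoin the site of this entry to each of them. The five resulting spaces $V_m(v_J)$ have sum $V_m(v)$. All of them contain the $m$-dimensional space generated by the fixed entry. By Lemma~\ref{L-dim}, one of them has dimension at least $m+m/320-1$. By~\eqref{e-member} and~\eqref{e-sparse}, this case has probability $\lesssim q^{(2\eta-1/320)\nu}$.

3) Let $N\geq m/32$ and $\ell<m/64$. Write $v=g\tilde v$ with $\tilde v$ primitive. Then $\tilde v\in\cS(H)^\perp$ and $g(0)\neq0$. Since $N>2\ell$, we may assume that the first $\ell$ coefficients of~$v$ have weight at most $d/2$. Together with $g\bmod x^\ell$ they determine~$\tilde v$. By~\eqref{e-member}, each $\tilde v$ lies in $\cS(H)^\perp$ with probability $\lesssim q^{-\nu}$. So this case has probability $\lesssim q^{(2\eta+1/64-1/2)\nu}$.

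4) Let $N<m/32$. Let $J$ consist of the $\lceil n/4\rceil$ sites on which $v$ has the largest weight, a site where $v_0$ is nonzero, and a site where $v_{N-1}$ is nonzero. Then $J$ is small and $\wt(v_J)\geq\wt(v)/4$. Let $g$ be the greatest common divisor of the entries of~$v_J$, and let $\rho=\deg g$. We have $g(0)\neq0$ and $\ell(v_J)=N-\rho$. By~\eqref{e-member} and Lemma~\ref{L-dim},
\[
 \Pr\big(v\in\cS(H)^\perp\big)\lesssim q^{-\nu-r(N-\rho)}.
\]
Choose $I$ for $v_J$ as in Lemma~\ref{L-erase}(b), and replace the coefficients of $v_J$ on~$I$ by zero. This turns $v$ into a word in $P^N$ of weight at most $d(1-\rho/(8N))\leq d(1-4\rho/m)$. By Lemma~\ref{L-erase}(a), that word determines~$v$ once $J$, $I$ and~$g$ are known. Now use~\eqref{e-count} with $a=1$. For given $N$ and~$\rho$, the number of possible words~$v$ is
\[
 \lesssim q^{\rho}\cdot q^{(1-\varepsilon)(\nu-4r\rho)+rN}.
\]
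The product of the two bounds is $q^{-\varepsilon\nu+(r+1-4(1-\varepsilon)r)\rho}\leq q^{-\varepsilon\nu}$. Summing over $N$ and~$\rho$ shows that this case is negligible too.
\end{proof}

Theorems~\ref{T-linear}, \ref{T-seed} and~\ref{T-few}, applied with $\mu=\lfloor\nu/2\rfloor$ or $m=\lfloor\nu/r\rfloor$, can be combined into a statement that does not refer to an ensemble.

\begin{corollary}\label{C-main}
Let $d_q(n,k,\nu)$ be the largest pure distance of a time-invariant $[[n,k]]$ code over~$\F_q$ of degree at most~$\nu$. If $n-k\geq10$ or $n\geq n_0$, then
\[
 \liminf_{\nu\to\infty}\frac{d_q(n,k,\nu)}{\nu}\ \geq\
 \Big(\log_q\frac{q^2-1}{q^{1-k/n}-1}\Big)^{-1}.
\]
For each of the finitely many remaining pairs with $0\leq k<n$, the limit inferior is at least one seventh of this value.
\end{corollary}

\begin{remark}
Linear growth is best possible. If $\cS$ has degree at most~$\nu$, then membership in $\cS^\perp$ imposes at most $rt+\nu$ linear conditions on~$P^t$. A nonzero solution exists as soon as $(n+k)t>\nu$. Hence $d_q(n,k,\nu)\leq n\nu/(n+k)+n$. Moreover, $\gamma$ tends to $(n+k)/n$ as $q\to\infty$. So the constant $1/\gamma$ in Corollary~\ref{C-main} approaches the optimal one for the pure distance over large fields.
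\end{remark}

\section*{Conclusion}

We have shown that time-invariant quantum convolutional codes of any fixed length and dimension, over any finite field, can have distance proportional to their degree. Except possibly for finitely many pairs $(n,k)$, they reach Costello's value for classical time-varying codes. In particular, this value is attained at every rational rate less than~$1$. For $n-k\leq9$ and $n<n_0$ we have proved only one seventh of it, and the constant $n_0$ given by our proof is extremely large. Whether the full bound holds for these pairs, for instance for $[[3,1]]$ qubit codes, remains open. Our proofs are probabilistic and give no explicit codes.

\end{document}
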